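\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Radiatively induced Chern-Simons-like term at arbitrary momentum\\ and to all orders in the Lorentz-violating coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern-Simons-like term induced by a massive fermion in a constant axial background $b_\mu$ is known to all orders in $b$ at zero photon momentum, and to first order in $b$ at arbitrary momentum. We remove both restrictions. The complete one-loop photon self-energy, including its CPT-even part, is obtained for every timelike, lightlike or spacelike $b_\mu$ in terms of single integrals of elementary functions. For lightlike $b_\mu$ it is given in closed form. The regularization affects one additive constant, and no choice of that constant removes the vacuum birefringence: an unambiguous term survives on the light cone at order $b^3$. We also find all higher-derivative Chern-Simons-like terms and, for $b^2>-m^2$, an exact sum rule for the helicity asymmetry of photon decay.
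\end{abstract}

\maketitle

\section{Introduction}

The Lorentz- and CPT-violating term $\mathcal L_{CS}=\frac12k_\mu\epsilon^{\mu\nu\rho\sigma}F_{\nu\rho}A_\sigma$ makes the vacuum birefringent \cite{CFJ}. It can be generated by the fermion loop of the extended QED \cite{CK}
\begin{equation}
\mathcal L=\bar\psi\,(i\slashed\partial-m-\slashed b\gamma_5-e\slashed A)\,\psi ,
\label{model}
\end{equation}
where $b_\mu$ is a constant vector. The induced $k_\mu$ is finite, but its value depends on the regularization \cite{CK,JK,PV2}. It vanishes for small $b_\mu$ if gauge invariance is required for a position-dependent background \cite{CG,Bonneau}. Passos \emph{et al.}~\cite{Passos} compared several treatments of the loop at first order in $b$ and in the photon momentum $q$. They reported $k_\mu=e^2b_\mu/16\pi^2$ and $k_\mu=e^2b_\mu/4\pi^2$, and suggested that the ambiguity may be absent when the propagator and the self-energy are treated properly.

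The coefficient $k_\mu$ is the zero-momentum value of a form factor, which has been computed in several limits. At $q=0$ it is known to all orders in $b$ \cite{PV1,Chung,Fosco}. At arbitrary $q$, the self-energy is known at first order \cite{JK} and at second order \cite{ChenK,BCT,Alfaro} in $b$. For a massless fermion and timelike $b_\mu$, the CPT-odd part is the chiral magnetic conductivity of Ref.~\cite{KW}. For a massive fermion and timelike $b_\mu$, absorptive parts have been found without expanding in $b$, in the form of photon decay rates \cite{ZLM} and dilepton rates \cite{Chaudhuri}. To our knowledge, the self-energy of the massive theory has not been given with its full dependence on both $b$ and $q$.

Our purpose is to obtain this self-energy and to extract the predictions that do not depend on the regularization. We write the fermion as a continuum of three-dimensional fermions labelled by the momentum along $b_\mu$. This decomposition comes from the theory of Weyl semimetals, where it gives the Hall conductivity at $q=0$ \cite{BB,GT}. When $b\cdot q\neq0$ the photon couples different members of the continuum. The new step is to show that the resulting integral reduces to ordinary QED loop functions at shifted values of $q^2$.

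In Sec.~\ref{sec2} we derive the self-energy. The main results are Eqs.~(\ref{Pipm})--(\ref{kappa}), supplemented by Eq.~(\ref{R}) when $b^2<-m^2$. In Sec.~\ref{sec3} we discuss the regularization dependence, compare with the known limits, and obtain the higher-derivative terms, the birefringence and the sum rule. Section~\ref{sec4} contains our conclusions.

\section{Inducing the Chern-Simons-like term: The exact self-energy}
\label{sec2}

In this section we compute the part of the one-loop effective action that is quadratic in $A_\mu$, with no expansion in $b$ or $q$. The symbols $b^2$ and $q^2$ always denote Minkowski squares, with signature $(+,-,-,-)$, and we define
\begin{equation}
\xi^2=(b\cdot q)^2-b^2q^2 .
\end{equation}
We work in Euclidean space, with the background $(0,0,0,\beta)$ and the photon momentum $(0,0,Q,r)$, where $Q>0$. Then
\begin{equation}
b^2=-\beta^2,\qquad q^2=-Q^2-r^2,\qquad \xi=i\beta Q .
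\label{dict}
\end{equation}
We start with real $\beta>0$, which describes a spacelike $b_\mu$. The other cases will follow by analyticity.

The Euclidean effective action is
\begin{equation}
S_{\rm eff}[b,A]=-{\rm Tr}\ln\left[i\gamma_\mu(p_\mu+eA_\mu)+m+i\beta\gamma_4\gamma_5\right].
\label{Seff}
\end{equation}
Its quadratic part is $\frac12\int\frac{d^4q}{(2\pi)^4}A_\mu(-q)\Pi_{\mu\nu}(q)A_\nu(q)$. We use Pauli-Villars regulators with the same $b_\mu$: the loop is summed over the squared masses $m^2$, $m^2+2m_R^2$, $m^2+m_R^2$ with weights $1,1,-2$. The regulated integral converges absolutely, so we may integrate in any order, and $\Pi_{\mu\nu}$ is transverse. The sum over regulators is left implicit until the end.

Transversality and invariance under rotations of the $12$-plane leave three independent functions. They are the eigenvalues of $\Pi_{\mu\nu}$ on the two circular polarizations and on the longitudinal one (see also \cite{Alfaro}):
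\begin{equation}
\Pi_\pm=\Pi_{11}\pm i\Pi_{12},\qquad \Pi_L=\frac{Q^2+r^2}{Q^2}\,\Pi_{44}.
\end{equation}
A reflection of the first axis shows that $\Pi_-$ follows from $\Pi_+$ by $\beta\to-\beta$. The CPT-odd part of the action has the Chern-Simons form with a momentum-dependent coefficient,
\begin{equation}
k_\mu(q)=\frac{e^2}{4\pi^2}\,\kappa\,b_\mu,\qquad \Pi_--\Pi_+=\frac{e^2}{\pi^2}\,\xi\,\kappa .
\label{defkappa}
\end{equation}
The overall sign of $k_\mu$ depends on the conventions for $\gamma_5$ and $\epsilon^{\mu\nu\rho\sigma}$. In (\ref{defkappa}) it is chosen to agree with Ref.~\cite{PV1}.

The results will involve two functions of ordinary QED,
\begin{align}
f(s)&=\int_0^1\frac{m^2\,dt}{m^2-t(1-t)s}=\frac{\theta}{\sin\theta},\nonumber\\
\ell(s)&=\int_0^1dt\,\ln\Big[1-t(1-t)\frac{s}{m^2}\Big]=\theta\cot\frac\theta2-2,
\label{fl}
\end{align}
where $\theta(s)=2\arcsin(\sqrt s/2m)$. Both are analytic off the cut $[4m^2,\infty)$, and $s\,\ell'(s)=1-f(s)$. At $b=0$, after charge renormalization, the three eigenvalues equal
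\begin{equation}
\Pi_0=\frac{e^2q^2}{2\pi^2}\int_0^1dt\;t(1-t)\ln\Big[1-t(1-t)\frac{q^2}{m^2}\Big].
\end{equation}
It is therefore enough to compute $\hat\Pi=\Pi(b)-\Pi(0)$.

\subsection{Step I: Reduction to three dimensions}

Let $\sigma_j$ and $\tau_j$ be two commuting sets of Pauli matrices, and take $\gamma_j=\sigma_j\tau_1$, $\gamma_4=-\tau_2$, $\gamma_5=\tau_3$. Write the loop momentum as $(\vec k,p)$. Multiplying the operator in (\ref{Seff}) by $\tau_1$ does not change its determinant, and gives the inverse propagator and vertices
\begin{equation}
G^{-1}=i\vec\sigma\cdot\vec k+\beta+p\,\tau_3+m\,\tau_1,\qquad V_j=i\sigma_j,\qquad V_4=\tau_3 .
\end{equation}
The matrix $p\tau_3+m\tau_1$ has eigenvalues $\lambda=\eta E$, with $\eta=\pm1$ and $E=\sqrt{p^2+m^2}$. Hence the exact propagator is
\begin{equation}
G=\sum_\eta\mathsf P\,\frac{M-i\vec\sigma\cdot\vec k}{D},\qquad
\mathsf P=\frac12\Big(1+\frac{p\tau_3+m\tau_1}{\lambda}\Big),\qquad M=\beta+\lambda,\qquad D=\vec k^{\,2}+M^2 .
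\label{G}
\end{equation}
The self-energy is $\Pi_{\mu\nu}=e^2\int\frac{dp\,d^3k}{(2\pi)^4}{\rm tr}\,[V_\mu G'V_\nu G]$. A prime refers to the second propagator, which has $k_3'=k_3+Q$, $p'=p+r$ and its own sign $\eta'$. The traces over the $\tau$ matrices are
\begin{equation}
w={\rm tr}\,\mathsf P'\mathsf P=\frac12\Big(1+\frac{pp'+m^2}{\lambda\lambda'}\Big),\qquad
\tilde w={\rm tr}\,\tau_3\mathsf P'\tau_3\mathsf P=\frac12\Big(1+\frac{pp'-m^2}{\lambda\lambda'}\Big).
\end{equation}
We use the abbreviations
\begin{equation}
x=\lambda+\lambda',\qquad \delta=\lambda-\lambda',\qquad z=2\beta-iQ,\qquad \tilde z=2\beta+iQ .
\end{equation}

After averaging over the direction of $(k_1,k_2)$, the trace over the $\sigma$ matrices in $\Pi_+$ is $-N/DD'$, with
\begin{equation}
N=2(M+ik_3)(M'-ik_3')=\tfrac12(x+z)^2-\tfrac12(\delta+2ia)^2,\qquad a=k_3+\tfrac12Q .
\end{equation}
We reduce it to scalar integrals in the usual way \cite{PaVe}. Since $D'-D=2Q(a-a_0)$ with $a_0=\delta(x+2\beta)/2Q$, we have
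\begin{equation}
N=\frac{(x+z)^2(Q^2+\delta^2)}{2Q^2}+\frac{a+a_0-i\delta}{Q}\,(D'-D).
\end{equation}
The numerator of $\Pi_{44}$ is $2(MM'-\vec k\cdot\vec k')=(x+z)(x+\tilde z)-D-D'$. The scalar integrals are
\begin{equation}
I=\int\frac{d^3k}{(2\pi)^3}\frac1{DD'}=\frac1{4\pi Q}\,{\rm arccot}\,\frac{|M|+|M'|}{Q},\qquad
T=\int\frac{d^3k}{(2\pi)^3}\Big(\frac1D-\frac1{\vec k^{\,2}}\Big)=-\frac{|M|}{4\pi}.
\label{IT}
\end{equation}
The integrals of $a/D$ and $a/D'$ are $QT/2$ and $-QT'/2$, up to terms independent of $M$ and $M'$. Because $\sum_{\eta\eta'}w=\sum_{\eta\eta'}\tilde w=2$, all such terms are independent of $m$ and cancel in the regulator sum. Thus
\begin{align}
\Pi_+&=-e^2\int\frac{dp}{2\pi}\sum_{\eta\eta'}w\left[\frac{(x+z)^2(Q^2+\delta^2)}{2Q^2}\,I+\frac{T+T'}2+\frac{\delta\,(x+z-iQ)}{2Q^2}\,(T-T')\right],
\label{P1}\\
\Pi_{44}&=e^2\int\frac{dp}{2\pi}\sum_{\eta\eta'}\tilde w\left[(x+z)(x+\tilde z)\,I-T-T'\right].
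\label{P2}
\end{align}
These expressions hold for every real $\beta$.

\subsection{Step II: Integration along the background}
\label{step2}

Now let $\beta<m$, so that $|M|=E+\eta\beta$. Put $W=E+E'$, and let $I_0$ be the value of $I$ at $\beta=0$. If $\eta'=-\eta$, then $|M|+|M'|=W$ and $I=I_0$. If $\eta'=\eta$, then $|M|+|M'|=W+2\eta\beta$, and the logarithmic form of the arccotangent gives
\begin{equation}
I-I_0=\frac1{8\pi iQ}\int_C\frac{dy}{W+\eta y},\qquad
\int_C\equiv\int_{iQ}^{2\beta+iQ}-\int_{-iQ}^{2\beta-iQ},
\label{C}
\end{equation}
along straight segments. With $Z=z^2+Q^2=4\beta(\beta-iQ)$, we note that
\begin{equation}
\int_Cdy=0,\qquad\int_Cdy\,(y-z)^2=-2iQZ,\qquad\int_Cdy\,(y-z)(y-\tilde z)=-8iQ\beta^2 .
\label{moments}
\end{equation}

To treat each mass in the regulator sum separately, we restrict $P=(p+p')/2$ to $|P|<\Lambda$. We write $L=\ln(4\Lambda^2/m^2)$ and drop terms that vanish as $\Lambda\to\infty$. Under $(\eta,\eta')\to(-\eta,-\eta')$ the weights $w,\tilde w$ are even and $x,\delta$ are odd, and only even terms survive the sum over signs. We split $\hat\Pi$ into three parts.

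The first part comes from the terms containing $I$, with $I$ replaced by $I_0$. The integral of $I_0$ is the ordinary scalar loop, which equals $L/16\pi^2$ at $q=0$. Therefore $\int\frac{dP}{2\pi}I_0=[L-\ell(q^2)]/16\pi^2$. Using $\sum w\,\delta^2=2r^2$, we find
\begin{equation}
\hat\Pi_+^{(1)}=\frac{e^2Z}{16\pi^2Q^2}\,q^2\,[L-\ell(q^2)],\qquad
\hat\Pi_{44}^{(1)}=\frac{e^2\beta^2}{2\pi^2}\,[L-\ell(q^2)].
\label{part1}
\end{equation}

The second part comes from $T$ and $T'$. The $\beta$-dependent part of $T+T'$ is odd and drops out. The even $\beta$-dependent part of $\delta(x+z-iQ)(T-T')$ is $-Z\,(\eta-\eta')\,\delta/8\pi$. Moreover,
\begin{equation}
\int dP\sum_{\eta\eta'}w\,(\eta-\eta')\,\delta=2r\int dP\Big(\frac{p'}{E'}-\frac pE\Big)=4r^2 .
\end{equation}
Hence
\begin{equation}
\hat\Pi_+^{(2)}=\frac{e^2Z}{16\pi^2Q^2}\,2r^2,\qquad\hat\Pi_{44}^{(2)}=0 .
\label{part2}
\end{equation}

The third part contains $I-I_0$, so that $\eta'=\eta$ and $x=\eta W$. We introduce
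\begin{equation}
S=W^2-r^2,\qquad v=\sqrt{1-4m^2/S}.
\end{equation}
From $E'^2-E^2=2Pr$ and $2(E^2+E'^2)=4P^2+r^2+4m^2$ it follows that
\begin{equation}
|P|=\frac{Wv}2,\qquad\delta^2=r^2v^2,\qquad w=\frac S{4EE'},\qquad\tilde w=v^2w,\qquad\frac{d|P|}{dW}=\frac{2EE'}{vS}.
\end{equation}
Counting both signs of $P$, the measure $w\,dP$ becomes $dS/(2Wv)$. The variable $S$ runs from $4m^2$ to $4\Lambda^2+O(1)$.

The sum over $\eta$ is done with the identity
\begin{equation}
\sum_{\eta=\pm1}\frac{h(-\eta W)}{W+\eta y}=2W+\frac{2W\,h(y)}{S-s},\qquad s=y^2-r^2,
\label{key}
\end{equation}
which holds for every monic quadratic polynomial $h$. We take $h(y)=(y-z)^2$ in (\ref{P1}) and $h(y)=(y-z)(y-\tilde z)$ in (\ref{P2}). The first term of (\ref{key}) integrates to zero along $C$. In the second, the factor $2W$ cancels against the measure, which makes the integral over $S$ elementary:
\begin{align}
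\hat\Pi_+^{(3)}&=-\frac{e^2}{32\pi^2iQ^3}\int_Cdy\,(y-z)^2\int\frac{dS}{S-s}\Big(\frac{Q^2}v+r^2v\Big),\nonumber\\
\hat\Pi_{44}^{(3)}&=\frac{e^2}{16\pi^2iQ}\int_Cdy\,(y-z)(y-\tilde z)\int\frac{v\,dS}{S-s}.
\label{part3}
\end{align}
The substitution $S=4m^2/(1-v^2)$ gives the standard dispersion integrals
\begin{equation}
\int\frac{v\,dS}{S-s}=L-2-\ell(s),\qquad\int\frac{dS}{S-s}\Big(\frac1v-v\Big)=2f(s).
\label{disp}
\end{equation}
The inner integral in $\hat\Pi_+^{(3)}$ is therefore $-q^2[L-\ell(s)]-2r^2+2Q^2[f(s)-1]$.

By (\ref{moments}), adding (\ref{part1}) and (\ref{part2}) amounts to adding $q^2[L-\ell(q^2)]+2r^2$ to this inner integral. The cutoff cancels, and it cancels in the same way in $\hat\Pi_{44}$. We obtain
\begin{align}
\hat\Pi_+&=-\frac{e^2}{16\pi^2iQ}\int_Cdy\,(y-z)^2\Big\{f(s)-1+\frac{q^2}{2Q^2}\,[\ell(s)-\ell(q^2)]\Big\},\nonumber\\
\hat\Pi_{44}&=\frac{e^2\beta^2}{\pi^2}-\frac{e^2}{16\pi^2iQ}\int_Cdy\,(y-z)(y-\tilde z)\,[\ell(s)-\ell(q^2)].
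\label{contour}
\end{align}
We can now sum over the regulators. The constant $e^2\beta^2/\pi^2$ is a gauge-violating term of the kind discussed in \cite{Altschul}. It is independent of the mass and cancels. The integrals are $O(1/m^2)$ at large mass, so the regulators contribute nothing else as $m_R\to\infty$.

Finally, we set $y=\pm iQ+2\beta u$ on the two segments and use (\ref{dict}). Define
\begin{equation}
s_\pm=q^2\pm4\xi u-4b^2u^2,\qquad\bar u=1-u,\qquad
\chi(s)=f(s)-1+\frac{b^2q^2}{2\xi^2}\,[\ell(s)-\ell(q^2)].
\label{chi}
\end{equation}
With $b^4\equiv(b^2)^2$, the exact one-loop self-energy is
\begin{align}
\Pi_\pm&=\Pi_0\mp\frac{e^2}{2\pi^2\xi}\int_0^1du\left[(\xi\pm b^2\bar u)^2\,\chi(s_\pm)-b^4\bar u^2\,\chi(s_\mp)\right],
\label{Pipm}\\
\Pi_L&=\Pi_0+\frac{e^2b^4q^2}{2\pi^2\xi^3}\sum_\pm\int_0^1du\;\bar u\,(\xi\pm b^2\bar u)\,[\ell(s_\pm)-\ell(q^2)],
\label{PiL}
\end{align}
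and the Chern-Simons form factor is
\begin{equation}
\boxed{\;\kappa=\frac12\sum_\pm\int_0^1du\,\Big(1\pm\frac{2b^2\bar u}{\xi}\Big)\,\chi\big(q^2\pm4\xi u-4b^2u^2\big).\;}
\label{kappa}
\end{equation}
Values at $\xi=0$ are understood as limits.

These formulas hold for all $b^2>-m^2$. Indeed, the denominator in (\ref{G}) can vanish at real momenta only if ${\rm Re}\,(\beta+\lambda)=0$. The regulated loop is therefore analytic in the strip $|{\rm Re}\,\beta|<m$. The integrals in (\ref{contour}) are analytic there too, since $|{\rm Re}\,y|<2m$ keeps $s$ off the cut. The strip contains the imaginary axis, and $\beta=-ib_0$ describes a timelike $b_\mu$ of any size in its rest frame.

The regulated loop is also analytic in all four complex components of $b_\mu$ near zero, so the covariant formulas extend to small lightlike vectors. Any lightlike vector can be made small by a boost. In each case real frequencies are reached by the usual continuation to $q_0+i0$.

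\subsection{Step III: Large spacelike background}

For $\beta>m$ the fermion spectrum is gapless. The relation $|M|=E+\eta\beta$ then fails for $\eta=-1$ and $|p|<p_*=\sqrt{\beta^2-m^2}$. Suppose we nevertheless use it in (\ref{IT}), with the arccotangent taking values in $(0,\pi)$. The calculation of Sec.~\ref{step2} is unchanged, because $C$ does not meet the real axis, and it gives (\ref{Pipm}) and (\ref{PiL}) again. It remains to add the difference between the true integrals and those used.

If only the unprimed propagator is in the exceptional range, we must add $-M/2\pi$ to $T$ and $-\Theta(M,M')/4\pi Q$ to $I$, where
\begin{equation}
\Theta(M,M')=\arctan\frac{M+M'}Q+\arctan\frac{M-M'}Q .
\end{equation}
If both are in that range, the correction to $4\pi QI$ is $-2\arctan[(M+M')/Q]$, which equals $-\Theta(M,M')-\Theta(M',M)$. The corrections from the two propagators are thus additive. They contribute equally, since (\ref{P1}) and (\ref{P2}) are symmetric under $(p,\eta)\leftrightarrow(-p',\eta')$. The terms to be added to $\Pi_+$ and $\Pi_{44}$ are
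\begin{align}
R_+&=\frac{e^2}{8\pi^2Q^3}\int_{-p_*}^{p_*}dp\sum_{\eta'}w\left\{(x+z)^2(Q^2+\delta^2)\,\Theta+2MQ\,[Q^2+\delta\,(x+z-iQ)]\right\},\nonumber\\
R_{44}&=-\frac{e^2}{4\pi^2Q}\int_{-p_*}^{p_*}dp\sum_{\eta'}\tilde w\left[(x+z)(x+\tilde z)\,\Theta-2MQ\right],
\label{R}
\end{align}
with $\eta=-1$ and $\Theta=\Theta(M,M')$. At Euclidean momenta, $R_-$ is the complex conjugate of $R_+$. These terms vanish at $\beta=m$, so all values of $b^2$ are now covered.

As a check, take $r=0$. Then only $\eta'=\eta$ contributes to (\ref{P1}), with $w=1$ and $\delta=0$, and
\begin{equation}
\kappa=-\frac1{2\beta Q}\int dp\sum_\eta M\arctan\frac Q{2|M|}
\;\xrightarrow[Q\to0]{}\;-\frac1{4\beta}\int dp\sum_\eta{\rm sgn}\,M=-\sqrt{1-\frac{m^2}{\beta^2}} .
\end{equation}
This is the nonanalytic term found at $q=0$ in Ref.~\cite{PV1}.

\section{Further aspects of the induced term}
\label{sec3}

In this section we separate the undetermined part of the result from the determined one, and work out the consequences of the latter. We assume $b^2>-m^2$ throughout.

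\subsection{Dependence on the regularization}

The usual power counting \cite{PV1,PV2} applies at any $q$. The terms of order $b$ and $b^2$ in the loop have degrees of divergence $1$ and $0$, and the remainder of $\hat\Pi_{\mu\nu}$ converges absolutely. A change of regularization can thus add only a polynomial in $q$, of degree one at order $b$ and of degree zero at order $b^2$. If the result is to be transverse and built covariantly from $b$ and $q$, the only such term is a multiple of $\epsilon^{\mu\nu\rho\sigma}b_\rho q_\sigma$. The whole ambiguity is therefore
\begin{equation}
\kappa\to\kappa+c ,
\label{c}
\end{equation}
with $c$ independent of $b$ and $q$. Our regulator has $c=0$, and that of Ref.~\cite{JK} has $c=3/4$.

The values reported in Ref.~\cite{Passos} correspond to $c=1/4$ and $c=1$. There the difference was attributed to the use of a rationalized or an expanded propagator. However, the first-order terms of these two propagators are the same matrix,
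\begin{equation}
\frac1{\slashed p-m}\,\slashed b\gamma_5\,\frac1{\slashed p-m}
=-\frac{\gamma_5\slashed b}{p^2-m^2}-\frac{2\gamma_5(m\slashed b-b\cdot p)(\slashed p+m)}{(p^2-m^2)^2},
\end{equation}
as follows from $(\slashed p+m)\slashed b\gamma_5=\gamma_5[\,2b\cdot p-2m\slashed b-\slashed b(\slashed p-m)]$. A difference can arise only in the continuation of the integrand away from four dimensions, and it is then an instance of (\ref{c}).

\subsection{Higher-derivative Chern-Simons-like terms}

Let us insert in (\ref{kappa}) the Taylor series
\begin{equation}
\chi(s_\pm)=\sum_{j,l\ge0}\frac{(\pm4\xi)^j(-4b^2)^l}{j!\,l!}\,u^{j+2l}\,\chi^{(j+l)}(q^2).
\end{equation}
It converges when $4|\xi|+4|b^2|$ is less than the distance from $q^2$ to the cut. Only even powers of $\xi$ survive the sum over signs. For even $j$ and $(j,l)\neq(0,0)$, the integrals over $u$ of the two terms in (\ref{kappa}) combine into
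\begin{equation}
\frac1{j+2l+1}-\frac{2l}{(j+1)(j+2l)(j+2l+1)}=\frac j{(j+1)(j+2l)} .
\end{equation}
Hence
\begin{equation}
\kappa=f(q^2)-1+\sum_{j=2,4,\dots}\ \sum_{l\ge0}\frac j{(j+1)(j+2l)}\,\frac{(4\xi)^j(-4b^2)^l}{j!\,l!}
\Big[f^{(j+l)}(q^2)+\frac{b^2q^2}{2\xi^2}\,\ell^{(j+l)}(q^2)\Big].
\label{series}
\end{equation}
This gives, in elementary form, the sum of the diagrams with any odd number of insertions of $\slashed b\gamma_5$. There is no pole at $\xi=0$.

The first term, with $c=3/4$, is the form factor $\theta/\sin\theta-1/4$ of Ref.~\cite{JK}. The absence of terms with $j=0$ in the sum gives $\kappa(q=0)=0$ to all orders in $b$, in agreement with \cite{PV1,Chung}. The first new contribution is the one with three insertions:
\begin{equation}
\kappa=f(q^2)-1+\frac83\,\xi^2f''(q^2)+\frac43\,b^2q^2\,\ell''(q^2)+O(b^4).
\end{equation}
Using $f=1+s/6m^2+s^2/30m^4+\dots$ and $\ell=-s/6m^2-s^2/60m^4-\dots$, we find
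\begin{equation}
\kappa=\frac{q^2}{6m^2}+\frac{3(q^2)^2+16(b\cdot q)^2-20\,b^2q^2}{90\,m^4}+O(m^{-6}).
\label{low}
\end{equation}

We can also keep $b$ exact. The terms with $j=2$ in (\ref{series}) sum to $(2\xi^2/3b^2)[\chi'(q^2)-\chi'(q^2-4b^2)]$. The two three-derivative Chern-Simons-like operators therefore have the coefficients shown in
\begin{equation}
\kappa=q^2\Big[\frac1{9m^2}-\frac{\ell'(-4b^2)}3\Big]+\frac{2\xi^2}{3b^2}\Big[\frac1{6m^2}-f'(-4b^2)\Big]+O(q^4).
\end{equation}
By analyticity this holds for all $b^2>-m^2$. Unlike $k_\mu(0)$, both coefficients receive corrections at every order in $b^2$, and both diverge when the gap closes at $b^2=-m^2$.

Two further comparisons test the result beyond first order in $b$. First, expanding (\ref{Pipm}) and using $s\ell'=1-f$, we get
\begin{equation}
\tfrac12(\Pi_++\Pi_-)=\Pi_0-\frac{e^2}{\pi^2}\,\xi^2f'(q^2)+O(b^4),
\end{equation}
which is the second-order form factor of Ref.~\cite{BCT}, Eq.~(23). Second, at $\xi=0$ we have exactly
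\begin{equation}
\kappa=f(q^2)-1+\frac{q^2}3\left[\ell'(q^2)-\ell'(q^2-4b^2)\right].
\end{equation}
For $b=(b_0,\vec0)$, $q=(\omega,\vec0)$ and $m\to0$, this becomes $1+\kappa=4b_0^2/[3(4b_0^2-\omega^2)]$. It coincides with the chiral magnetic conductivity of Ref.~\cite{KW}, Eq.~(48), at zero vector chemical potential and in units of $e^2b_0/2\pi^2$.

\subsection{Lightlike background}

For $b^2=0$ we may take $\xi=b\cdot q$, and $\chi=f-1$. Since $f(s)\,ds=m^2\,d(\theta^2)$, the remaining integral can be done. We obtain $\Pi_L=\Pi_0$ and
\begin{align}
\Pi_\pm&=\Pi_0-\frac{e^2}{8\pi^2}\left[m^2\theta^2(q^2\pm4\,b\cdot q)-m^2\theta^2(q^2)\mp4\,b\cdot q\right],
\label{null}\\
\kappa&=\frac{m^2}{2\,b\cdot q}\left[\arcsin^2\sqrt{\frac{q^2+4\,b\cdot q}{4m^2}}-\arcsin^2\sqrt{\frac{q^2-4\,b\cdot q}{4m^2}}\,\right]-1 .
\end{align}

\subsection{Real photons: Birefringence and a sum rule}

The circular modes obey $q^2=\Pi_\pm$. To order $e^2$ we may evaluate $\Pi_\pm$ at $q=\omega n$, with $n=(1,\hat n)$. Then $\chi=f-1$, and we label the modes so that $\xi=\omega|b\cdot n|$, which we assume to be nonzero. With $\alpha=e^2/4\pi$, their frequencies differ by
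\begin{equation}
\omega_--\omega_+=\frac{2\alpha}\pi\,|b\cdot n|\,(c+{\rm Re}\,\kappa).
\end{equation}
At first order in $b$, $\kappa$ vanishes on the light cone, so the choice $c=0$ removes the birefringence. This is no longer true at higher orders. For $\xi,|b^2|\ll m^2$, Eq.~(\ref{low}) gives
\begin{equation}
\omega_--\omega_+=\frac{2\alpha}\pi\,c\,|b\cdot n|+\frac{16\alpha}{45\pi}\,\frac{|b\cdot n|^3\,\omega^2}{m^4}+\dots
\label{biref}
\end{equation}
The second term depends on the frequency. It cannot be cancelled by a choice of regularization or by a tree-level $k_\mu$.

At high frequency $\kappa\to-1$. To see this, note that $|ds_\pm/du|\ge2\xi$ and $|s_\pm|\le5\xi$ once $\xi\ge4|b^2|$. The function $f$ is locally integrable and falls as $\ln|s|/|s|$, so its contribution to (\ref{kappa}) is $O(\xi^{-1}\ln^2\xi)$. Therefore, in every regularization,
\begin{equation}
k_\mu(\omega\to0)-k_\mu(\omega\to\infty)=\frac{e^2}{4\pi^2}\,b_\mu .
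\label{jump}
\end{equation}
The same number appears in Ref.~\cite{PV2} as the difference between the massive and the massless theories. Here it relates real photons of different energies in a single theory.

This number can also be expressed through the rates $\Gamma_\pm=-{\rm Im}\,\Pi_\pm/\omega$ of the decay $\gamma\to e^+e^-$. Only $s_+=4u(\xi-b^2u)$ can reach the cut. By (\ref{disp}), ${\rm Im}f(S+i0)=2\pi m^2/(Sv)$ there. Equation~(\ref{Pipm}) gives
\begin{equation}
\Gamma_+=\frac{2\alpha}{\pi\xi\omega}\int_0^1du\,(\xi+b^2\bar u)^2\,{\rm Im}f(s_+),\qquad
\Gamma_-=\frac{2\alpha}{\pi\xi\omega}\int_0^1du\;b^4\bar u^2\,{\rm Im}f(s_+).
\end{equation}
Both rates are nonnegative, as unitarity requires. For $b^2\to0$ at fixed $\xi>m^2$, we find $\Gamma_-=0$ and
\begin{equation}
\Gamma_+=\frac{\alpha m^2}\omega\,\ln\frac{1+\sqrt{1-m^2/\xi}}{1-\sqrt{1-m^2/\xi}} .
\end{equation}
This is the rate obtained from exact wave functions in Ref.~\cite{ZLM}, Eq.~(3.13), which is written in Gaussian units.

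Now integrate $\Gamma_+-\Gamma_-$ with the measure $d\omega/\omega=d\xi/\xi$. At fixed $u$, change the variable from $\xi$ to $S=s_+$, so that $\xi=(S+4b^2u^2)/4u$. The double integral converges absolutely for $b^2>-m^2$, and
\begin{equation}
\int_0^\infty\frac{d\omega}\omega\,(\Gamma_+-\Gamma_-)=\frac{2\alpha}\pi\,|b\cdot n|\int_{4m^2}^\infty dS\;{\rm Im}f(S)\int_0^1du\left[\frac1{S+4b^2u^2}+\frac{8b^2u\bar u}{(S+4b^2u^2)^2}\right].
\end{equation}
The bracket equals $-\frac d{du}\left[\bar u/(S+4b^2u^2)\right]$, so its integral is $1/S$ for every $b^2$. Since $\int dS\,{\rm Im}f(S)/S=\pi f(0)=\pi$, we arrive at
\begin{equation}
\int_0^\infty\frac{d\omega}\omega\,\big[\Gamma_+(\omega)-\Gamma_-(\omega)\big]=2\alpha\,|b\cdot n| .
\label{sum}
\end{equation}
The rates and their threshold depend nonlinearly on $b$ and $m$, but the integral is linear in $b$ and independent of $m$. It is an analogue, for real photons and to all orders in $b$, of the dispersive sum rule for the axial anomaly \cite{DZ}.

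\section{Conclusion}
\label{sec4}

We have computed the one-loop photon self-energy of the theory (\ref{model}) with its full dependence on the background, the photon momentum and the fermion mass. It is given by Eqs.~(\ref{Pipm})--(\ref{kappa}) for $b^2\ge-m^2$, with the additional terms (\ref{R}) for $b^2<-m^2$. For lightlike $b_\mu$ it takes the closed form (\ref{null}). The all-order results at $q=0$, the first- and second-order form factors, the massless chiral magnetic conductivity at zero wave vector and the small-$b$ photon decay rate are recovered as limits.

The constant $c$ in (\ref{c}) remains undetermined, and must be fixed by a normalization condition or by an underlying theory. The rest of the form factor is a prediction of the model. This includes the higher-derivative terms (\ref{series}), the birefringence of order $b^3$ in (\ref{biref}), and the exact relations (\ref{jump}) and (\ref{sum}). All our results are of order $e^2$. Whether the last two relations survive higher-loop corrections is left open.

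\end{document}
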